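\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\Os}{\Omega^{\mathrm{spin}}}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\Int}{int}

\title{Periodic 2-knots and spin bordism over the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
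We give a short proof of Bohm's theorem that there are exactly two smooth equivariant concordance classes of $d$-periodic 2-knots in $S^4$, and of the parallel theorem for annuli in $S^1 \times B^3$.
We define the invariant as the class in $\Os_3(S^1) \cong \Z/2\Z$ of a Dehn filling of a Seifert manifold.
A concordance then gives a bordism by transversality, and a null-bordism gives a concordance by one round of ambient surgery.
The proof also shows that the invariant does not depend on the period.
\end{abstract}

\maketitle

\section*{Introduction}

Every 2-knot is slice, by a theorem of Kervaire \cite{ker65} from 1965.
In 2025, Bohm \cite{boh25} found that an obstruction appears once a symmetry is imposed.
A 2-knot is \textit{$d$-periodic} if it is preserved by the order $d$ rotation of $S^4$ about an unknotted 2-sphere, and meets that sphere transversely in two points.
Such knots are compared by equivariant concordances which are products along the fixed set, and their classes form a group $\calC_2^d$ under equivariant connected sum.
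Our purpose is to give a simpler proof of Bohm's computation of this group.

\begin{customthm}{\ref{thm: periodic}}
Let $d \geq 1$.
There is a function $\alpha_d$ from $d$-periodic 2-knots to $\Z/2\Z$, additive and invariant under equivariant concordance, such that:
\begin{enumerate}
    \item $\tilde S$ is equivariantly slice if and only if $\alpha_d(\tilde S) = 0$, and
    \item $\tilde S$ is equivariantly concordant to the $d$-twist spun trefoil if and only if $\alpha_d(\tilde S) = 1$.
\end{enumerate}
In particular, exactly one of these alternatives holds, and $\alpha_d \colon \calC_2^d \to \Z/2\Z$ is an isomorphism.
\end{customthm}

Deleting a neighborhood of the fixed sphere and passing to the quotient turns a periodic 2-knot into an annulus in $S^1 \times B^3$, called a \textit{Montesinos annulus}.
Like Bohm, we classify these first.

\begin{customthm}{\ref{thm: annuli}}
There is a function $\alpha$ from Montesinos annuli to $\Z/2\Z$, additive and invariant under concordance rel.\ boundary, such that:
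\begin{enumerate}
    \item $N$ is slice if and only if $\alpha(N) = 0$, and
    \item $N$ is concordant to the annulus of the one-twist spun trefoil if and only if $\alpha(N) = 1$.
\end{enumerate}
In particular, $\alpha$ is an isomorphism from the concordance group $\calC_2^\circ$ of Montesinos annuli to $\Z/2\Z$.
\end{customthm}

Here is the argument in brief.
The annulus $N$, together with a standard annulus in the boundary, bounds a 3-manifold $V \subset S^1 \times B^3$.
This manifold has torus boundary, a spin structure, and a map to $S^1$.
A Dehn filling closes it up to an element $\alpha(N)$ of $\Os_3(S^1) \cong \Z/2\Z$, and the same construction one dimension higher shows that $\alpha(N)$ is a concordance invariant.
If $\alpha(N)=0$, we read a null-bordism as a cobordism from $V$ to the solid torus used in the filling, and arrange that it has only 2-handles.
The map to $S^1$ shows that the attaching circles bound disks in $S^1 \times B^3 \times I$, and the spin structure shows that the framings extend over these disks.
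So $V$ can be ambiently surgered to a solid torus, and this solid torus is the concordance.

The proof in \cite{boh25}, which is the only earlier one we know of, works instead with a 3-manifold and an arc inside it.
It develops embedded Morse theory relative to a codimension two submanifold in order to build Seifert manifolds handle by handle.
It defines the invariant by characteristic fillings, using the theorems of Rokhlin and Kervaire--Milnor.
It then computes the fundamental group of a complement in $B^5$, and performs surgery in two stages, using Kaplan's theorem to simplify the 3-manifold and band passes to unknot the arc.
None of these steps is needed here.
Beyond basic differential topology, we use only the classical facts on spin bordism in dimensions at most three that are listed in Subsection \ref{subsec: spin}.
As a byproduct, we answer a question from the introduction of \cite{boh25}: the forgetful map $\calC_2^{kd} \to \calC_2^d$ is always an isomorphism (Corollary \ref{cor: period}).

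The ingredients all have precedents, and our contribution is to let a single bordism class serve for both the obstruction and the construction.
The reduction to annuli, and the plan of surgering a Seifert manifold in dimension five, are taken from \cite{boh25}.
That plan in turn follows Kervaire \cite{ker65} and Sunukjian \cite{sun15}, and ambient spin surgery goes back to Hirsch \cite{hir61}.
Sunukjian classified closed oriented surfaces in simply-connected 4-manifolds up to concordance in this way, and Hellsten \cite{hel26} has since allowed boundary and non-orientable surfaces.
Our slicing argument is Sunukjian's proof of Kervaire's theorem carried out over $S^1$.
The handle trade it uses is due to Wallace \cite{wal60}.
Versions with a reference map, for closed 3-manifolds, were given by Cochran--Gerges--Orr \cite{cgo01} and, with spin structures, by Khan--Smith \cite[Lemma 2.5]{ks17}.

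The invariant has close relatives as well.
It is modeled on the well-known description of the Arf invariant of a classical knot as the class of its 0-surgery in $\Os_3(S^1)$.
It can be computed from the surface in which two Seifert manifolds meet, as can the Sato--Levine invariant of a link \cite{sat84}.
McCooey \cite{mcc07} defined an Arf invariant for any two 2-spheres in $S^4$ meeting transversely in two points, and observed that it is additive and recovers the classical Arf invariant for spun knots.
Ogasa \cite{oga00} used spin bordism of capped-off Seifert surfaces in a similar way to study intersections of 3-spheres in $S^5$.

\subsection*{Outline}
Section \ref{sec: prelim} fixes definitions and recalls what we need about spin bordism.
Section \ref{sec: seifert} produces Seifert manifolds.
Section \ref{sec: annuli} defines $\alpha$ and classifies Montesinos annuli.
Section \ref{sec: periodic} transfers the classification to periodic 2-knots.

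\section{Preliminaries on annuli, symmetry, and spin bordism} \label{sec: prelim}

Manifolds are smooth and compact, corners are rounded when necessary, and $I = [0,1]$.
Knots and concordances are identified with their images.

\subsection{Annuli in $S^1 \times B^3$}

Give the unit ball $B^3 \subset \CC \times \R$ coordinates $(z,s)$, and let $p_\pm = (0, \pm 1)$.
Set
\[ X = S^1 \times B^3, \qquad U = S^1 \times \{z = 0\} \subset X. \]
We write $\theta$ for the projection $X \to S^1$, and also for its restrictions and its extensions to other spaces.
The \textit{degree} of a loop is the degree of its composition with $\theta$.
Note that a loop in $X$ is null-homotopic exactly when it has degree zero.

\begin{defn} \label{def: annulus}
A \textit{Montesinos annulus} is a properly embedded annulus $N \subset X$ which coincides with $U$ near $\partial X$.
A \textit{concordance} from $N_0$ to $N_1$ is a properly embedded solid torus $C \subset X \times I$ which coincides with $N_i \times I$ near $X \times \{i\}$ and with $U \times I$ near $\partial X \times I$.
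An annulus concordant to $U$ is \textit{slice}.
\end{defn}

\begin{rem} \label{rem: product}
These definitions are equivalent to those of \cite{boh25}.
The product structures near the boundary can always be arranged, by uniqueness of collars.
The four corner circles of $C$ have degree $\pm 1$, so they generate $H_1(C)$ and are parallel longitudes.
Hence $C \cong S^1 \times I \times I$, with the faces $S^1 \times I \times \{i\}$ corresponding to the $N_i$.
A diffeomorphism of an annulus which preserves each oriented boundary circle is isotopic to the identity, so we may take this parametrization to be the obvious one on the two faces $S^1 \times \{p_\pm\} \times I$.
\end{rem}

Regard $B^3$ as $D^2 \times I$, with axis $\{0\} \times I$.
Placing one copy of $X$ on top of another gives the \textit{stack} $N \natural N'$ of two Montesinos annuli.
Up to isotopy, stacking is associative and has unit $U$.
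Concordances can be stacked as well, so the concordance classes form a monoid $\calC_2^\circ$.
We do not need to know in advance that it is a group.

\subsection{Periodic 2-knots and their concordances}

Give $S^4 \subset \CC \times \R^3$ coordinates $(w,x)$.
Let $\rho(w,x) = (e^{2\pi i/d} w, x)$, and let $R = \{w = 0\} = \partial B^3$.
Cutting along $|w| = \frac12$ gives
\[ S^4 = (D^2 \times R) \cup X = \partial (D^2 \times B^3), \]
where $\rho$ rotates the factors $D^2$ and $S^1$.

\begin{defn} \label{def: periodic}
A \textit{$d$-periodic 2-knot} is a $\rho$-invariant 2-sphere $\tilde S \subset S^4$ which meets $R$ transversely in exactly the two points $p_\pm$.
An \textit{equivariant concordance} between two such knots is a properly embedded copy of $S^2 \times I$ in $S^4 \times I$, having the knots as its ends, such that:
\begin{enumerate}
    \item $\rho$ preserves it, and acts on it by rotating $S^2$ about the poles, and
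    \item it meets $R \times I$ transversely in exactly the arcs $\{p_\pm\} \times I$, which correspond to $\{\text{poles}\} \times I$ by a level-preserving map.
\end{enumerate}
A knot is \textit{equivariantly slice} if it is equivariantly concordant to the round sphere $U \cup (D^2 \times \{p_\pm\})$.
\end{defn}

In \cite{boh25} a knot comes with a \textit{direction}, that is, an orientation of $R$ and an ordering of the two intersection points.
We have used this datum to put the knot in standard position.
Condition (2) is imposed in \cite{boh25} too, and Remark \ref{rem: fixed arc} shows that it cannot be dropped.

Let $q_d \colon X \to X$ be the covering $(u,x) \mapsto (u^d, x)$.
Each Montesinos annulus $N$ gives a $d$-periodic 2-knot
\[ S_d(N) := q_d^{-1}(N) \cup (D^2 \times \{p_\pm\}). \]
The \textit{equivariant connected sum} joins two knots, flattened near $R$, at the point $p_+$ of the first and the point $p_-$ of the second.
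In the model $\partial(D^2 \times B^3)$ this amounts to stacking the $B^3$ factors, so
\begin{equation} \label{eq: sum}
S_d(N) \,\#\, S_d(N') = S_d(N \natural N').
\end{equation}

\begin{exmp} \label{ex: spin}
Let $T \subset B^3$ be a knotted arc which coincides with the axis near $\partial B^3$.
For $k \in \Z$, set
\[ N_{T,k} := \{ (u, u^k z, s) \mid u \in S^1, \ (z,s) \in T \}. \]
By definition, $S_1(N_{T,k})$ is Zeeman's $k$-twist spin of $T$, with spin axis $R$ \cite{zee65}.
Since $q_d^{-1}(N_{T,1}) = N_{T,d}$, the knot $S_d(N_{T,1})$ is the $d$-twist spin of $T$ with its usual symmetry.
\end{exmp}

\subsection{Spin bordism in low dimensions} \label{subsec: spin}

A submanifold of a spin manifold inherits a spin structure from any framing of its normal bundle.
We use the following classical facts, for which see \cite{kir89, kt90}.

\begin{enumerate}
    \item[(S1)] Of the two spin structures on the circle, the \textit{bounding} one extends uniquely over the disk, and the other generates $\Os_1 \cong \Z/2\Z$.
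    A circle in a spin 4-manifold has two homotopy classes of oriented normal framings, and they induce different spin structures.
    \item[(S2)] $\Os_2 \cong \Z/2\Z$.
    A Seifert surface for a knot in $B^3$, given its inherited spin structure and capped off with a disk, represents the Arf invariant of the knot.
    The trefoil has Arf invariant 1.
    \item[(S3)] $\Os_3 = 0$.
\end{enumerate}

As for any homology theory, $\Os_3(S^1) \cong \Os_3 \oplus \Os_2$.
So we have an isomorphism
\begin{equation} \label{eq: bordism}
\Os_3(S^1) \xrightarrow{\ \cong\ } \Os_2 \cong \Z/2\Z,
\end{equation}
which sends $[M, \theta]$ to the class of any surface in $M$ Poincar\'e dual to $\theta$.

\section{Seifert manifolds by transversality} \label{sec: seifert}

Let $H \subset B^3$ be the half-disk on which $z$ is real and nonnegative.
Let $A$ be the annulus $(S^1 \times H) \cap \partial X$, so that $\partial (S^1 \times H) = U \cup A$.

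\begin{defn}
A \textit{Seifert manifold} for a Montesinos annulus $N$ is a connected orientable 3-manifold $V \subset X$ which has boundary $N \cup A$ and coincides with $S^1 \times H$ near $\partial X$.
\end{defn}

Both parts of the next proposition come from the standard construction of Seifert hypersurfaces; compare \cite[Ch.~VIII]{kir89}.

\begin{prop} \label{prop: seifert}
\leavevmode
\begin{enumerate}
    \item Every Montesinos annulus $N$ has a Seifert manifold.
    \item Let $C$ be a concordance from $N_0$ to $N_1$, and let $V_i$ be any Seifert manifold for $N_i$.
    Then there is an orientable 4-manifold $W \subset X \times I$ with
    \[ \partial W = (V_0 \times \{0\}) \cup C \cup (A \times I) \cup (V_1 \times \{1\}). \]
\end{enumerate}
\end{prop}
\begin{proof}
Let $(M,Z)$ be $(X,N)$ or $(X \times I, C)$.
Near $\partial M$ we are given an oriented hypersurface $P$ bounded by $Z$.
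In the first case it is $S^1 \times H$, and in the second it is made of the pieces $V_i \times I$ and $S^1 \times H \times I$.
The orientation which $P$ induces on $Z$ near $\partial Z$ extends over $Z$.
For $C$ this holds because $\partial C$ is connected.
For $N$ it holds because the oriented boundary circles of $N$, like those of $U$, have opposite degrees.
Our task is to extend $P$.

Identify a tubular neighborhood of $Z$ with the normal bundle $\nu$, viewed as a complex line bundle, so that $P$ meets the fibers in rays.
Glue the pullback of $\nu$ over this neighborhood to the trivial bundle over $M \setminus Z$ by matching the tautological section with the constant section 1.
This gives a complex line bundle $L \to M$ with a section $\sigma$ that vanishes exactly along $Z$, and does so transversely.

Near $\partial M$, the hypersurface $P$ trivializes $\nu$.
The Pontryagin--Thom construction extends the resulting fiber coordinate to a function $f$, defined near $\partial M$ and with values in $\CC$, such that $f^{-1}(0) = Z$, $f^{-1}[0,\infty) = P$, and $f$ is transverse to $(0,\infty)$.
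Then $\sigma / f$ extends across $Z$ to a nowhere zero section $e$ of $L$ near $\partial M$.
The only obstruction to extending $e$ to a nowhere zero section over $M$ lies in
\[ H^2(M, \partial M; \Z) \cong H_{\dim M - 2}(M;\Z), \]
and this group vanishes because $M \simeq S^1$.
So $f = \sigma/e$ extends over $M$, with transverse zero set $Z$.
Perturb $f$ away from $\partial M \cup Z$ to be transverse to $(0, \infty)$.
Then $f^{-1}[0,\infty)$ is the required hypersurface, once we discard any closed components.
\end{proof}

\section{Classifying annuli up to concordance} \label{sec: annuli}

This section proves the following theorem.

\begin{thm} \label{thm: annuli}
There is a function $\alpha$ from Montesinos annuli to $\Z/2\Z$, additive and invariant under concordance rel.\ boundary, such that:
\begin{enumerate}
    \item $N$ is slice if and only if $\alpha(N) = 0$, and
    \item $N$ is concordant to the annulus of the one-twist spun trefoil if and only if $\alpha(N) = 1$.
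\end{enumerate}
In particular, $\alpha$ is an isomorphism from the concordance group $\calC_2^\circ$ of Montesinos annuli to $\Z/2\Z$.
\end{thm}

\subsection{The invariant as a bordism class}

Give $X$ the spin structure restricted from $S^4$.
Let $V$ be a Seifert manifold for $N$, with its inherited spin structure.
For a regular value $u$ of both $\theta|_V$ and $\theta|_N$, we call the surface
\[ F := V \cap (\{u\} \times B^3) \]
a \textit{cross-section} of $V$.

Exactly one component $m$ of $\partial F$ meets $A$, and it crosses $A$ once.
So $m$ is essential in the torus $\partial V$, and it generates the kernel of the degree map $H_1(\partial V) \to \Z$.
In particular, its isotopy class does not depend on $u$.
The other components of $\partial F$ lie in the disk obtained by cutting $N$ along $m$, so they are inessential in $\partial V$.
Let
\[ \hat V := V \cup J \]
be the result of attaching a solid torus $J$ with meridian $m$.
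The components of $\partial F$ bound disjoint disks in $J$, and these complete $F$ to a closed surface $\hat F \subset \hat V$.

\begin{lem} \label{lem: filling}
The map $\theta$ and the spin structure of $V$ extend over $\hat V$, uniquely up to homotopy.
The isomorphism \eqref{eq: bordism} sends $[\hat V, \theta]$ to $[\hat F]$, where $\hat F$ carries the unique extension of the spin structure that $F$ inherits from $B^3$.
\end{lem}
\begin{proof}
We obtain $\hat V$ from $V$ by attaching a 2-handle along $m$ and then a 3-handle.
The map $\theta$ extends because it is constant on $m$.
The inessential components of $\partial F$ have the bounding spin structure, and $[\partial F] = 0$ in $\Os_1$.
So $m$ is bounding too by (S1), and the spin structure extends.

With any coefficients, $H^1(\hat V, V) = 0$.
This gives uniqueness of both extensions.
It also shows that $\hat F$ is dual to $\theta$ in $\hat V$, since $F$ is dual to $\theta$ in $V$.
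Finally, $F$ is the transverse intersection of the cooriented hypersurfaces $V$ and $\{u\} \times B^3$ of $X$, so it inherits the same spin structure from each.
\end{proof}

\begin{defn}
We set $\alpha(N) := [\hat V, \theta] \in \Os_3(S^1) \cong \Z/2\Z$.
\end{defn}

\begin{prop} \label{prop: invariance}
The class $\alpha(N)$ depends only on the concordance class of $N$, and not on $V$.
\end{prop}
\begin{proof}
Take $C$, $V_0$, $V_1$, and $W$ as in Proposition \ref{prop: seifert}(2).
Then $W$ inherits a spin structure and a map $\theta$ from $X \times I$.
By Remark \ref{rem: product}, the part $C \cup (A \times I)$ of $\partial W$ is a product $T^2 \times I$ running from $\partial V_0$ to $\partial V_1$.
The filling slopes at its two ends agree, since each is the kernel of the degree map.
Attach $J \times I$ along this product.
The spin structure and $\theta$ extend over $J \times I$, because they extend over $J$.
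We obtain a spin bordism over $S^1$ from $\hat V_0$ to $\hat V_1$.
Independence of $V$ is the case $C = N \times I$.
\end{proof}

The remaining properties of $\alpha$ can be read off from a cross-section.
We write $\Arf(T)$ for the Arf invariant of the knot obtained by closing an arc $T$ along $\partial B^3$.

\begin{prop} \label{prop: properties}
For all Montesinos annuli $N$ and $N'$, and all $T$, $k$, and $d$:
\begin{enumerate}
    \item $\alpha(N \natural N') = \alpha(N) + \alpha(N')$,
    \item $\alpha(q_d^{-1}(N)) = \alpha(N)$, and
    \item $\alpha(N_{T,k}) = \Arf(T)$. In particular, $\alpha(U) = 0$.
\end{enumerate}
\end{prop}
\begin{proof}
We use Lemma \ref{lem: filling} each time.

(1) Stack Seifert manifolds for $N$ and $N'$.
A cross-section of the result is a boundary sum of cross-sections $F$ and $F'$, and it caps off to $\hat F \# \hat F'$.

(2) The preimage $q_d^{-1}(V)$ is connected, since $V$ contains a loop of degree one.
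So it is a Seifert manifold for $q_d^{-1}(N)$.
Its cross-section at $u$ is the same surface in $B^3$ as the cross-section of $V$ at $u^d$.

(3) Here $\theta$ has no critical points on $V$ near $\partial V$, so after perturbing the interior of $V$ we may take $u = 1$.
Then $F$ consists of a Seifert surface for the closure of $T$ and possibly some closed surfaces.
The latter bound in $B^3$, so they vanish in $\Os_2$.
Now apply (S2).
\end{proof}

\subsection{From a null-bordism to a concordance}

We first find the surgeries abstractly, and then carry them out in $X \times I$.

\begin{lem} \label{lem: link}
Let $V$ be a Seifert manifold for $N$, and suppose that $\alpha(N) = 0$.
Then there is a framed link $\gamma_1 \cup \dots \cup \gamma_n \subset \Int V$ such that:
\begin{enumerate}
    \item each $\gamma_i$ has degree zero,
    \item the framing of each $\gamma_i$ induces the bounding spin structure on it, and
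    \item surgery on the link turns $V$ into a solid torus.
\end{enumerate}
\end{lem}
\begin{proof}
By hypothesis, $\hat V = V \cup J$ bounds a connected spin 4-manifold $W$ over which $\theta$ extends.
View $W$ as a cobordism rel.\ boundary from $V$ to $J$.
Choose a handle decomposition on $V \times I$ with handles of index 1, 2, and 3 only, attached in that order.

The manifold $V$ is connected and contains a loop of degree one, namely a component of $\partial N$.
So we can join the feet of each 1-handle by an arc in $V \times \{1\}$ which closes up its core to a loop of degree zero.
We take these arcs to be embedded and disjoint.
They exhibit the union of $V \times I$ and the 1-handles as a boundary sum of $V \times I$ with copies of $S^1 \times D^3$ whose cores have degree zero.
Surger each of these cores, using the framing which induces the bounding spin structure on it.
Both the spin structure and $\theta$ extend over the surgered manifold.
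Each summand $S^1 \times D^3$ has become $D^2 \times S^2$, so each 1-handle has been traded for a 2-handle.

The solid torus $J$ also contains a loop of degree one, so we can turn $W$ upside down and trade the 3-handles for 2-handles in the same way.
Now $W$ is the trace of a surgery from $V$ to $J$ on a framed link.
Properties (1) and (2) hold because $\theta$ and the spin structure extend over the cores of the 2-handles.
\end{proof}

\begin{prop} \label{prop: slice}
A Montesinos annulus $N$ with $\alpha(N) = 0$ is slice.
\end{prop}
\begin{proof}
Enlarge $X$ to $X^+$ by attaching an outer collar.
Extend $N$ and $A$ to annuli $N^+$ and $A^+$ by adding the product of their common boundary with the collar.
When $X^+$ is rescaled to $X$, the annulus $N^+$ is isotopic to $N$.
The annulus $A^+$ is the product of $S^1$ with a planar arc, so it is isotopic to $U$.
It therefore suffices to find a concordance from $N^+$ to $A^+$.

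Let $V$ be a Seifert manifold for $N$, and consider
\[ Y := \left(N^+ \times [0, \tfrac12]\right) \cup \left(V \times \{\tfrac12\}\right) \cup \left(A^+ \times [\tfrac12, 1]\right) \subset X^+ \times I. \]
This is a copy of $V$ with a collar attached to its boundary.
Once its corners are rounded, it meets every requirement for a concordance from $N^+$ to $A^+$, except that it need not be a solid torus.
Note that $Y$ misses $\Int X \times (\frac12, 1)$.
We use this empty region to perform the surgery of Lemma \ref{lem: link}.

Each $\gamma_i$ has degree zero, so it is null-homotopic in $X$.
By general position in dimension five, the circles $\gamma_i \times \{\frac12\}$ bound disjoint embedded disks $\Delta_i$ which are vertical near their boundaries and have interiors in $\Int X \times (\frac12, 1)$.

Along its boundary, the normal bundle of $\Delta_i$ is the normal bundle of $\gamma_i$ in $X$.
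We compare two framings of this bundle with the same orientation.
The first is $(e_1, e_2, v)$, where $(e_1, e_2)$ is the surgery framing in $V$ and $v$ is normal to $V$ in $X$.
It induces the bounding spin structure on $\gamma_i$ by Lemma \ref{lem: link}(2).
The second is the restriction of a normal framing of $\Delta_i$, and it also induces the bounding spin structure.
By (S1) the two are homotopic.
Hence $e_1$ and $e_2$ extend to independent normal vector fields on $\Delta_i$.

These fields thicken the disks to disjoint handles $\Delta_i \times D^2$, which meet $Y$ exactly in the framed neighborhoods $\gamma_i \times D^2 \subset V \times \{\frac12\}$.
Replace each $\gamma_i \times D^2$ by $\Delta_i \times \partial D^2$.
By Lemma \ref{lem: link}(3), this turns $Y$ into a solid torus, and so into a concordance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: annuli}]
By Propositions \ref{prop: invariance} and \ref{prop: properties}, $\alpha$ is an additive concordance invariant.
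It takes the value 0 on $U$, and the value 1 on the annulus $G = N_{T,1}$ for $T$ a trefoil arc.
Proposition \ref{prop: slice} now gives (1).
If $\alpha(N) = 1$, then $N \natural G$ and $G \natural G$ are both slice by (1).
Writing $\sim$ for concordance, we get
\[ N \sim N \natural (G \natural G) \sim (N \natural G) \natural G \sim G, \]
which gives (2).
So $\alpha \colon \calC_2^\circ \to \Z/2\Z$ is a bijective homomorphism.
\end{proof}

\section{Classifying periodic 2-knots} \label{sec: periodic}

We now deduce the main theorem.

\begin{thm} \label{thm: periodic}
Let $d \geq 1$.
There is a function $\alpha_d$ from $d$-periodic 2-knots to $\Z/2\Z$, additive and invariant under equivariant concordance, such that:
\begin{enumerate}
    \item $\tilde S$ is equivariantly slice if and only if $\alpha_d(\tilde S) = 0$, and
    \item $\tilde S$ is equivariantly concordant to the $d$-twist spun trefoil if and only if $\alpha_d(\tilde S) = 1$.
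\end{enumerate}
In particular, exactly one of these alternatives holds, and $\alpha_d \colon \calC_2^d \to \Z/2\Z$ is an isomorphism.
\end{thm}

\subsection{Passing between knots and annuli}

All that is left to do is to straighten knots and concordances near $R$.

\begin{lem} \label{lem: dictionary}
\leavevmode
\begin{enumerate}
    \item Every $d$-periodic 2-knot $\tilde S$ is equivariantly isotopic, through such knots, to one of the form $S_d(N)$.
    \item If $S_d(N)$ and $S_d(N')$ are equivariantly concordant, then $q_d^{-1}(N)$ and $q_d^{-1}(N')$ are concordant.
    \item If $N$ and $N'$ are concordant, then $S_d(N)$ and $S_d(N')$ are equivariantly concordant.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Choose disjoint charts $\R^2 \subset R$ centered at $p_\pm$.
By transversality, for small $\epsilon$ the part of $\tilde S$ with $|w| \leq \epsilon$ consists of the graphs of two $\rho$-invariant functions $g_\pm(w)$ with values in these charts.
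Deform $g_\pm$ linearly to $\chi(|w|) g_\pm$, where $\chi$ is 0 near 0 and 1 near $\epsilon$.
The knot now coincides with the round sphere $S_d(U)$ near $R$.
Next apply the equivariant isotopy
\[ (w,x) \mapsto (\lambda w, x)/|(\lambda w, x)|, \qquad \lambda \geq 1, \]
which preserves $S_d(U)$.
For large $\lambda$, the knot coincides with $S_d(U)$ on a neighborhood of $D^2 \times R$.
Its intersection with $X$ is then a $\rho$-invariant Montesinos annulus, and we let $N$ be the image of this annulus under $q_d$.

(2) Make the concordance a product near its ends, and apply the same two steps with functions $g_\pm(w,t)$, where $t \in I$.
The first step does not move the ends, and the second changes their intersections with $X$ by isotopies.
Afterwards the concordance meets $D^2 \times R \times I$ in $D^2 \times \{p_\pm\} \times I$.
This is a tubular neighborhood of $\{\text{poles}\} \times I$ in $S^2 \times I$.
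By uniqueness of tubular neighborhoods, the part lying in $X \times I$ is a solid torus, and so it is a concordance of annuli.

(3) Parametrize a concordance $C$ as in Remark \ref{rem: product}, and lift the parametrization along $q_d \times \mathrm{id}$.
This identifies the preimage of $C$ with $S^1 \times I \times I$ in such a way that $\rho$ rotates the first factor, and the faces $S^1 \times \{p_\pm\} \times I$ have their obvious parametrizations up to a rotation.
Adding $D^2 \times \{p_\pm\} \times I$ gives an equivariant concordance.
\end{proof}

\begin{defn}
We set $\alpha_d(\tilde S) := \alpha(N)$, where $N$ is as in Lemma \ref{lem: dictionary}(1).
\end{defn}

\begin{proof}[Proof of Theorem \ref{thm: periodic}]
Suppose that $S_d(N)$ and $S_d(N')$ are equivariantly concordant.
Then Lemma \ref{lem: dictionary}(2) and Propositions \ref{prop: invariance} and \ref{prop: properties}(2) give
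\[ \alpha(N) = \alpha(q_d^{-1}(N)) = \alpha(q_d^{-1}(N')) = \alpha(N'). \]
Conversely, if $\alpha(N) = \alpha(N')$, then $S_d(N)$ and $S_d(N')$ are equivariantly concordant by Theorem \ref{thm: annuli} and Lemma \ref{lem: dictionary}(3).
The trace of an isotopy as in Lemma \ref{lem: dictionary}(1) is an equivariant concordance.
So $\alpha_d$ is well defined, and it is a complete invariant of equivariant concordance.
It is additive by \eqref{eq: sum}.
By Example \ref{ex: spin} and Proposition \ref{prop: properties}(3), it takes the value 0 on the round sphere and the value 1 on the $d$-twist spun trefoil.
\end{proof}

Since $\alpha$ and $\alpha_d$ vanish exactly on the slice classes, they coincide with the invariants of the same names in \cite{boh25}.

\subsection{The roles of the period and the fixed set}

We close with two consequences of the classification.

\begin{cor} \label{cor: period}
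For all $k, d \geq 1$, the forgetful map $\calC_2^{kd} \to \calC_2^d$ is an isomorphism.
\end{cor}
\begin{proof}
We have $S_{kd}(N) = S_d(q_k^{-1}(N))$.
So $\alpha_{kd}$ and $\alpha_d$ agree on $kd$-periodic 2-knots, by Proposition \ref{prop: properties}(2).
\end{proof}

\begin{rem} \label{rem: fixed arc}
Capping off a concordance shows that an equivariantly slice knot bounds a 3-ball in $B^5$ which is invariant under the linear action.
The converse fails, so the condition on the fixed arcs in Definition \ref{def: periodic} is essential.

Indeed, let $T$ be a trefoil arc and let $S = S_1(N_{T,1})$.
The sphere $R$ bounds the 3-ball in $S^4$ on which $w$ is real and nonnegative, and this ball meets $S$ transversely in a single arc.
By Kervaire's theorem, $S$ bounds a 3-ball $D \subset B^5$, which we take to be a product in a collar of $S^4$.
Push the interior of the first ball into that collar to obtain an unknotted 3-ball $Q \subset B^5$.
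Then $Q$ meets $D$ transversely in an arc which is boundary parallel in $D$, although it is knotted in $Q$.
The $d$-fold cover of $B^5$ branched along $Q$ is $B^5$ with the linear action, and the preimage of $D$ is an invariant 3-ball bounded by the $d$-twist spun trefoil.
It follows from Theorem \ref{thm: periodic} that every periodic 2-knot bounds an invariant 3-ball, provided that its fixed arc is allowed to be knotted in the fixed set of $B^5$.
\end{rem}

\begin{thebibliography}{CGO01}

\bibitem[Boh25]{boh25}
R.~Bohm, \emph{Equivariant concordance of periodic 2-knots in $S^4$}, arXiv:2508.16778 (2025).

\bibitem[CGO01]{cgo01}
T.~Cochran, A.~Gerges, and K.~Orr, \emph{Dehn surgery equivalence relations on 3-manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{131} (2001), 97--127.

\bibitem[Hel26]{hel26}
S.~Hellsten, \emph{Cobordism and concordance of surfaces in 4-manifolds}, arXiv:2601.22152 (2026).

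\bibitem[Hir61]{hir61}
M.~Hirsch, \emph{The imbedding of bounding manifolds in euclidean space}, Ann. of Math. (2) \textbf{74} (1961), 494--497.

\bibitem[Ker65]{ker65}
M.~Kervaire, \emph{Les n{\oe}uds de dimensions sup\'erieures}, Bull. Soc. Math. France \textbf{93} (1965), 225--271.

\bibitem[KS17]{ks17}
Q.~Khan and G.~Smith, \emph{Stable existence of incompressible 3-manifolds in 4-manifolds}, arXiv:1702.05362 (2017).

\bibitem[Kir89]{kir89}
R.~Kirby, \emph{The topology of 4-manifolds}, Lecture Notes in Mathematics 1374, Springer, 1989.

\bibitem[KT90]{kt90}
R.~Kirby and L.~Taylor, \emph{Pin structures on low-dimensional manifolds}, Geometry of low-dimensional manifolds, 2, London Math. Soc. Lecture Note Ser. 151, Cambridge Univ. Press, 1990, 177--242.

\bibitem[McC07]{mcc07}
M.~McCooey, \emph{Concordance of $\Z_p \times \Z_p$ actions on $S^4$}, Algebr. Geom. Topol. \textbf{7} (2007); arXiv:math/0511212.

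\bibitem[Oga00]{oga00}
E.~Ogasa, \emph{The intersection of spheres in a sphere and a new geometric meaning of the Arf invariant}, arXiv:math/0003089 (2000).

\bibitem[Sat84]{sat84}
N.~Sato, \emph{Cobordisms of semi-boundary links}, Topology Appl. \textbf{18} (1984), 225--234.

\bibitem[Sun15]{sun15}
N.~Sunukjian, \emph{Surfaces in 4-manifolds: concordance, isotopy, and surgery}, Int. Math. Res. Not. IMRN (2015); arXiv:1305.6542.

\bibitem[Wal60]{wal60}
A.~H. Wallace, \emph{Modifications and cobounding manifolds}, Canad. J. Math. \textbf{12} (1960), 503--528.

\bibitem[Zee65]{zee65}
E.~C. Zeeman, \emph{Twisting spun knots}, Trans. Amer. Math. Soc. \textbf{115} (1965), 471--495.

\end{thebibliography}

\end{document}
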